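\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\bS}{\mathbb S}

\title{The Metaplectic Correction in Nonabelian Quantum Hall Effect:\\
A Shift of the Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an Abelian field on $\mathbb{CP}^k$, Karabali and Nair traced the combination $A+\frac k2\omega^0$ in the quantum Hall effective action to the metaplectic correction. We derive the correction from the Hamiltonian for any compact connected gauge group, any closed Riemannian manifold and any Landau gap, in the limit of large representations. No complex structure is needed. For a nonabelian field the correction changes the gauge representation: the filled lowest level of highest weight $n\lambda$ has the topological response of a Dirac operator of highest weight $n\lambda+\delta$, where $\delta$ is computed from the field strength at one point. For the Zhang-Hu system the isospin moves by $\pm\frac12$. This gives the Chern-Simons action on every four-manifold where the lowest level is isolated, as well as an exact global gravitational term involving $w_2w_3$.
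\end{abstract}

\section{Introduction}

The response of a quantum Hall state to the geometry of the sample is summarized by Chern-Simons terms for the electromagnetic potential and the spin connection \cite{WZ,AG,KMMW}. The same is true in higher dimensions, where the Hall effect was set up on the four-sphere by Zhang and Hu \cite{ZH} and then on complex projective spaces \cite{KN1}. For a complex manifold of dimension $k$, Karabali and Nair obtained these terms from the Dolbeault index density \cite{KN2}. The Abelian potential enters them through $A+\frac k2\omega^0$, where $k\omega^0$ is the trace of the spin connection. In terms of characteristic classes this is the identity ${\rm td}=\hat A\,e^{c_1/2}$; see for example \cite{AKN}. In \cite{KN3} they interpreted the shift as the metaplectic correction, by quantizing $\mathbb C^{k+1}$ with half-forms and arguing that the zero-point charge descends to $\mathbb{CP}^k$. They left open a direct treatment on the manifold itself, with half-forms or $Mp^c$ structures \cite{RR}.

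The spectral theory of a strong Abelian field is now well developed. The lowest level on a symplectic manifold was identified in \cite{GU} and related to a spin$^c$ Dirac operator in \cite{BU,Br,MM}. The higher gaps were established in \cite{FT,Ko,Ch2}, and Charles proved that the number of states between two gaps is a Riemann-Roch number \cite{Ch1,Ch2}. In these works the strong field is a line bundle, and it selects one almost complex structure on the manifold.

The Zhang-Hu system is of another kind. Its strong field is a large representation of $SU(2)$, and $S^4$ has no almost complex structure. It is usually studied through the homogeneous space $\mathbb{CP}^3$ \cite{KN1,BCHTZ}. Karabali and Nair recently remarked that such systems call for a Dirac-type index density, whose implementation they did not take up \cite{KN4}. There is a clue in Hasebe's observation that, on round even spheres, the degeneracy of the lowest level equals the Chern number of the next larger representation \cite{Ha}. Semiclassical methods for large representations have been developed in \cite{CL}, with applications to hypoellipticity and ergodicity.

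In this paper we determine the index density for a general nonabelian background. Each direction of the charge in its internal space selects its own polarization of the tangent space, so changes of polarization are part of the dynamics. The half-form then has a monopole charge on the space of these directions, and this charge is added to the highest weight. We show that Landau gaps require the connection to be fat in Weinstein's sense \cite{We}. For a fat connection, we show that the occupied states below any gap are given by an explicit Dirac index. The equality holds over any compact parameter space, and it holds in real $K$-theory when the Hamiltonian is real. The proof extends the Dirac operator method of \cite{BU,Br,MM} to all levels by an induction based on supersymmetry. For $G=U(1)$ it recovers the shift of \cite{KN3} directly on the manifold, and also Charles's counting formula.

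Section 2 sets up the problem and shows why fatness is needed. Section 3 constructs the half-form and the shifted weight, and section 4 proves the index formula. The effective action is obtained in section 5 and worked out for four dimensions in section 6.

\section{The Hamiltonian and the statement of the problem}

Let $M$ be a closed connected Riemannian manifold and $G$ a compact connected Lie group. The background is a connection $A$ on a principal $G$-bundle $P$, with antihermitian field strength $F$. The particles carry the irreducible representation $V_{n\lambda}$ of highest weight $n\lambda$, with $n$ large.

The classical states of the charge form the orbit $\cO$ of the highest weight line in $V_\lambda$. This is the coadjoint orbit of $\lambda$, a compact simply connected K\"ahler manifold. We introduce the bundle of orbits
\[
\pi:Z=P\times_G\cO\longrightarrow M .
\]
A point $z$ of $Z$ consists of a point $x\in M$ and a unit vector $v$, up to phase. A particle in this state sees the real two-form
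\begin{equation}
\Omega_z=i\la v,F(x)v\ra .
\label{Omega}
\end{equation}
We regard $\Omega$ as an antisymmetric matrix in an orthonormal frame. Its nonzero eigenvalues are $\pm ib_j$ with $b_j>0$, and we put $\tau=\sum_jb_j$. The connection is called \emph{fat} for $\lambda$ if $\Omega_z$ is nondegenerate for every $z$.

Let $L$ be the line bundle with fiber $\mathbb Cv$. By the Borel-Weil theorem, $V_{n\lambda}$ is the space of holomorphic sections of $L^n$ on $\cO$, for the complex structure in which $L$ is positive. More generally, let $\nu$ be a weight which is integral on the coroots and orthogonal to the roots of the stabilizer of $\lambda$. It defines a homogeneous line bundle $L_\nu$, and for large $n$ the holomorphic sections of $L^n\otimes L_\nu$ form $V_{n\lambda+\nu}$. If $\nu$ is not a weight of $G$ itself, $L_\nu$ is still defined over each ball in $M$, up to constant phases. It has a connection $A_\nu$ induced by $A$.

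Call a Hermitian bundle with connection $\cE\to Z$ \emph{standard} if, over small balls in $M$, it is a sum of bundles $L_\nu\otimes\pi^*W_\nu$ with the product connections. The fiberwise holomorphic sections of $L^n\otimes\cE$ form a bundle $\cV(\cE)$ on $M$, which is locally $\bigoplus_\nu V_{n\lambda+\nu}\otimes W_\nu$. Let $\Pi$ be the projection onto these sections. For a map $f$ between standard bundles, put $T(f)=\Pi f\Pi$. Then $T(f)^*=T(f^*)$, and $T(f)\ge0$ when $f\geq0$. In operator norm,
\begin{align}
T(f)T(f')&=T(ff')+O(1/n),\qquad T(1)=1+O(1/n),\label{T1}\\
\nabla T(f)&=O(1),\label{T2}\\
R^{\cV}&=-in\,T(\Omega)+O(1),\label{T3}
\end{align}
where $R^\cV$ is the curvature of $\cV$.

These properties are easily checked. On the complement of the holomorphic sections, the Kodaira estimate on $\cO$ gives $\bar\partial^*\bar\partial\ge cn$. Hence $(1-\Pi)f\Pi=O(n^{-1/2})$, which implies (\ref{T1}). Parallel transport acts on the orbits by elements of $G$ and so commutes with $\Pi$, which gives (\ref{T2}). Finally, by Kostant's formula a generator $X$ acts on sections as $n\la v,Xv\ra+\nabla_{\hat X}+O(1)$, for a vector field $\hat X$ on $\cO$. Between holomorphic sections, an integration by parts turns $\nabla_{\hat X}$ into multiplication by a bounded function \cite{Tu}. This gives (\ref{T3}).

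We also need to quantize an arbitrary Hermitian bundle $E\to Z$. Write it as the image of an orthogonal projection $e$ in a standard bundle $\cE$, for instance a trivial one. By (\ref{T1}), the spectrum of $T(e)$ lies within $O(1/n)$ of $\{0,1\}$. Its spectral projection $\hat e$ near $1$ obeys $\hat e=T(e)+O(1/n)$, and the contour integral for $\hat e$ shows that $\nabla\hat e=O(1)$. We define $\cV(E)$ as the image of $\hat e$, and compress the connection and the operators $T(f)$ by these projections. The compression adds only a term quadratic in $\nabla\hat e$ to the compressed curvature. Thus (\ref{T1})--(\ref{T3}) remain valid for arbitrary bundles.

The single particle Hamiltonian is
\begin{equation}
H=\nabla^*\nabla+n\,T(\Phi)\qquad\text{on}\qquad \cV(\pi^*W)=(P\times_GV_{n\lambda})\otimes W .
\label{H}
\end{equation}
Here $W$ is a fixed Hermitian bundle with connection, which describes weak probe fields. The smooth real function $\Phi$ on $Z$ allows for potentials and Pauli-type couplings, and may be zero. Let $h_z$ be the magnetic Laplacian on flat space with the constant field $\Omega_z$, plus $\Phi(z)$. For nondegenerate $\Omega_z$ its spectrum is
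\begin{equation}
\Sigma_z=\Bigl\{\Phi(z)+\sum_j(2m_j+1)b_j(z)\ :\ m_j=0,1,\dots\Bigr\}.
\label{Sigma}
\end{equation}
For degenerate $\Omega_z$ it is $\Sigma_z=[\Phi(z)+\tau(z),\infty)$. We write $\Sigma=\bigcup_z\Sigma_z$.

Every point of $\Sigma_z$ is a limit of eigenvalues of $H/n$. To see this, use normal coordinates and the radial gauge at $\pi(z)$, and take $s=u(\sqrt n\,x)\,v^{\otimes n}\otimes w$ with $u$ smooth and compactly supported. For a generator $X$, the operator $X/n$ is bounded on $V_{n\lambda}$ and acts on $v^{\otimes n}$ as $\la v,Xv\ra+O(n^{-1/2})$. Similarly $T(\Phi)$ acts on it as $\Phi(z)+o(1)$, since the corresponding section concentrates at $z$. Therefore $Hs/n=(h_zu)\,v^{\otimes n}\otimes w+o(\|s\|)$. Such functions $u$ form a core for $h_z$, and the assertion follows.

There is a matching lower bound. For $\epsilon>0$ put $Q=\Omega(\Omega^T\Omega+\epsilon^2)^{-1/2}$. The matrix $1+iQ$ is nonnegative. Integrating by parts and using (\ref{T1})--(\ref{T3}), we get
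\begin{align*}
0&\le\sum_{p,q}\la\nabla_ps,T(\delta_{pq}+iQ_{pq})\nabla_qs\ra\\
&=\|\nabla s\|^2-n\la s,T(\tau_\epsilon)s\ra+O(\|s\|\,\|\nabla s\|+\|s\|^2),
\end{align*}
where $\tau_\epsilon=\sum_j b_j^2/(b_j^2+\epsilon^2)^{1/2}$. Since $\tau_\epsilon\to\tau$ uniformly as $\epsilon\to0$, it follows that $H/n\ge\min(\Phi+\tau)-o(1)$.

Now suppose that $\Omega_{z_0}$ is degenerate. As $Z$ is connected, $\Phi+\tau$ takes every value between its minimum and its value at $z_0$. All higher values lie in $\Sigma_{z_0}$. We conclude:

\medskip\noindent
{\bf (I)} {\it If the connection is not fat, the spectrum of $H/n$ converges to the half-line $[\min(\Phi+\tau),\infty)$. There is then no Landau gap of width proportional to $n$.}
\medskip

We assume fatness from now on, so that $M$ has even dimension $2k$. To discuss the response, we let all the data depend on a compact manifold $B$ of parameters. Thus $M$ is the fiber of a bundle $Y\to B$, and $P$, $W$, $Z$ and the connections are defined over $Y$. This includes loops which close only up to a diffeomorphism and a gauge transformation. The operators involve derivatives along $M$ only. All estimates are uniform over $B$, and $\Sigma$ now denotes the union over the whole family.

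Fix a Fermi energy $n\mu$ with $\mu\notin\Sigma$. We will see that the states below it form a vector bundle $\cN\to B$. The many-body state spans the line $\det\cN$, and its Berry holonomy is the adiabatic phase $e^{iS_{\rm eff}}$. By the topological terms of $S_{\rm eff}$ we mean the part fixed by the isomorphism class of $\det\cN$. Our problem is to find $\cN$, and to see what becomes of the shift $A+\frac k2\omega^0$ when there is no $\omega^0$ on $M$.

\section{Half-forms and the shifted weight}

At each point of $Z$, the polar decomposition $\Omega(u,u')=g(J|\Omega|u,u')$ defines an orthogonal complex structure $J$ on the tangent space of $M$. Let $\cT\to Z$ be its $+i$ eigenbundle and $K^{-1}=\det\cT$. Projecting the Levi-Civita connection onto $\cT$ gives a $U(k)$ connection $\omega$. Both $J$ and $\omega$ depend on the direction of the charge.

Two Fock spaces are built on $\cT$. The bosonic one, $\Sym\cT$, has oscillators $a_j,a_j^\dagger$ and describes the cyclotron motion. The fermionic one, $\bS=\Lambda\cT$, has oscillators $\psi_j,\psi_j^\dagger$ and is a Clifford module for $\pi^*TM$, graded by parity. In a frame which diagonalizes $\Omega$, the Clifford generators are $c_{2j-1}=\psi_j^\dagger-\psi_j$ and $c_{2j}=i(\psi_j^\dagger+\psi_j)$. This gives
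\begin{equation}
\sum_{p<q}c_pc_q(-i\Omega_{pq})=2\hat N-\tau,\qquad \hat N=\sum_jb_j\psi_j^\dagger\psi_j .
\label{cliff}
\end{equation}
The operators $\hat N$ and $\sum_jb_ja_j^\dagger a_j$ are smooth even where the $b_j$ cross, being the second quantizations of $|\Omega|$.

Over a ball in $M$, with spinor bundle $S$, we have
\begin{equation}
\bS=\pi^*S\otimes K^{-1/2}.
\label{spinc}
\end{equation}
The half-form bundle $K^{1/2}$ is thus the line in $S$ on which (\ref{cliff}) takes its lowest value. The two factors in (\ref{spinc}) need not exist globally, but their product and its connection do.

Since $S$ is constant along an orbit, $K^{-1/2}$ is a true line bundle on $\cO$. The group $H^2(\cO,\mathbb Z)$ is the lattice of those weights $\nu$ of section 2 which vanish on the center. There is therefore a unique such weight $\delta$ with
\begin{equation}
c_1(L_\delta)=\Bigl[\frac{i}{4\pi}\Tr(\mathsf p\,d\mathsf p\,d\mathsf p)\Bigr]\in H^2(\cO),\qquad \mathsf p=\tfrac12(1-iJ).
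\label{delta}
\end{equation}
Here $d$ is taken along the orbit, so only the metric and $F$ at one point are involved. Being integral, $\delta$ does not depend on the point.

On each orbit, the curvature of $K^{-1/2}\otimes L_\delta^{-1}$ is exact. Let $\beta'$ be its unique coexact primitive, extended by zero on horizontal vectors. After subtracting $\beta'$ from the connection, this line bundle is flat on each orbit. As $\cO$ is simply connected, it equals $\pi^*N$, where $N$ is the line of parallel sections. Its connection can now be written uniquely as $\pi^*a+\beta''$, where $a$ is a connection on $N$ and $\beta''$ is horizontal with zero average over each orbit. With $\beta=\beta'+\beta''$,
\begin{equation}
\tfrac12\Tr\omega=A_\delta+\pi^*a+\beta .
\label{split}
\end{equation}
Different local choices of $S$ and $L_\delta$ are related by constant phases. Hence $\beta$ is a globally defined one-form on $Z$, and $da$ is globally defined on $M$.

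We subtract $\beta$ from the connection of $\bS$, which leaves it compatible with Clifford multiplication. This makes $\bS$ a standard bundle, locally equal to $L_\delta\otimes\pi^*(S\otimes N)$. Borel-Weil then gives
\begin{equation}
\cV(\bS)=S\otimes N\otimes V_{n\lambda+\delta},
\label{shift}
\end{equation}
and the right side is a globally defined Clifford module on $M$. The half-form has split into an Abelian potential $a$ and a change of the highest weight.

Suppose next that $V_\lambda$ has an antiunitary map $\kappa$ which commutes with $G$ and squares to $\pm1$. It induces an involution $\sigma$ of $Z$ over the identity of $M$. This involution is an antiholomorphic isometry of each orbit, and it reverses $\Omega$ and $J$. Complex conjugation lifts $\sigma$ antilinearly to $\cT$ and $\bS$, commuting with the $c_p$. Since $\sigma$ commutes with $G$ and reverses the class (\ref{delta}), it also carries $L_\delta$ to its conjugate. The decomposition (\ref{split}) is unique, so the lift preserves the modified connection of $\bS$. It also gives a parallel antilinear automorphism of $N^2$, so $da=0$. For such representations the whole correction lies in the change of weight, apart from a flat connection.

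\section{Landau levels and the Dirac operator}

It is convenient to treat a larger class of Hamiltonians. For a Hermitian bundle $E\to Z$ and a Hermitian endomorphism $U$ of $E$, define
\begin{align}
\cH(E,U)&=\frac1n\nabla^*\nabla+T(U-\tau)&&\text{on }\cV(E),\label{HEU}\\
h(E,U)&=U+2\sum_jb_ja_j^\dagger a_j&&\text{on }E\otimes\Sym\cT .\nonumber
\end{align}
We call $(E,U)$ \emph{gapped} if $h(E,U)$ is invertible at every point of $Z$. Its negative eigenspaces then form a smooth bundle $\cF(E,U)$ of finite rank. Let $\cN(E,U)$ be the negative spectral subspace of $\cH(E,U)$. The physical case is $E=\pi^*W$ and $U=\Phi+\tau-\mu$, for which $\cH=H/n-\mu$.

If $E$ is the image of $e$ in $\cE$, we take $E\otimes\bS$ to be the image of $e\otimes1$ in $\cE\otimes\bS$. The $c_p$ are constant along the orbits, so they commute with $\Pi$ and with $T(e\otimes1)$. Hence $\cV(E\otimes\bS)$ is a graded Clifford module with a Clifford connection. Let $D$ be its Dirac operator, and let $\cI(E)\in K(B)$ be the index bundle of $D$.

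We will show that, for a gapped pair and large $n$, the spectrum of $\cH(E,U)$ avoids a fixed interval around zero, and
\begin{equation}
[\cN(E,U)]=\cI\bigl(\cF(E,U)\bigr).
\label{claim}
\end{equation}

First we check that the embedding of $E$ does not matter. Let $f:E\to E'$ be a unitary isomorphism taking $U$ to $U'$. By (\ref{T1}) and (\ref{T2}), the map $u=T(f)\,(T(f)^*T(f))^{-1/2}$ is unitary for large $n$ and satisfies $\nabla u=O(1)$. The quadratic forms of $\cH(E,U)$ and $u^*\cH(E',U')u$ therefore differ by at most
\[
Cn^{-1/2}\bigl(n^{-1}\|\nabla s\|^2+\|s\|^2\bigr).
\]
Their resolvents at a fixed large negative energy then differ by $O(n^{-1/2})$. We denote this kind of relation, up to a unitary bundle map, by $\approx$. It transfers a gap at zero from one operator to the other. In that case the negative spectral projections differ by $o(1)$, so their images are isomorphic bundles over $B$.

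Applied to a map which commutes with the $c_p$, the same construction gives an isomorphism of Clifford modules. Thus $\cI(E)$ depends only on the isomorphism class of the graded Clifford module $E\otimes\bS$. Choosing the embeddings of two bundles independently, we also see that the assertion (\ref{claim}) is additive under direct sums.

Now put $\mathsf d=D/\sqrt n$ and consider the operator $\cK=\mathsf d^2+T(U)$ on $\cV(E\otimes\bS)$. The Weitzenb\"ock formula $D^2=\nabla^*\nabla+\sum_{p<q}c_pc_qR^\cV_{pq}$, together with (\ref{T3}) and (\ref{cliff}), gives
\[
\cK=\cH(E\otimes\bS,\,U+2\hat N)+O(1/n).
\]
Since $\hat N$ preserves the degree in $\bS=\bigoplus_q\Lambda^q\cT$, the even and odd parts of $\cK$ satisfy
\begin{equation}
\cK^{\pm}\approx\bigoplus_{(-1)^q=\pm1}\cH_q,\qquad \cH_q=\cH(E\otimes\Lambda^q\cT,\,U+2\hat N).
\label{blocks}
\end{equation}
The block $\cH_0$ is the operator we want. Moreover, $T(U)$ commutes with the $c_p$, so (\ref{T2}) gives an approximate supersymmetry,
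\begin{equation}
[\cK,\mathsf d]=[T(U),\mathsf d]=O(n^{-1/2}).
\label{susy}
\end{equation}

Let $b_0>0$ be the minimum of all the $b_j$ over $Z$. We use induction on the least integer $r\ge0$ for which $U+2rb_0>0$ everywhere. If $r=0$, then $\cK\ge T(U)$ is bounded below by a positive constant. By (\ref{blocks}) the same holds for $\cH_0$, and both sides of (\ref{claim}) vanish.

Let $r\geq1$. The operator $U$ is invertible, being the restriction of $h(E,U)$ to the bosonic vacuum. By additivity we may split off its positive part and assume $U<0$. Each pair $(E\otimes\Lambda^q\cT,U+2\hat N)$ is gapped, because its local eigenvalues are among those of $h(E,U)$. For $q\ge1$ we have $\hat N\ge b_0$, so the induction hypothesis applies to $\cH_q$. In particular, there is a $\gamma>0$ such that, for large $n$, the operator $\cK^-$ has no spectrum in $(-\gamma,\gamma)$ and $-T(U)\ge\gamma$.

To obtain a gap for $\cK^+$, suppose that $\cK^+s=\epsilon s$ with $\|s\|=1$ and $|\epsilon|\le\gamma/2$. By (\ref{susy}), $(\cK^--\epsilon)\mathsf ds=O(n^{-1/2})$, and the gap of $\cK^-$ gives $\|\mathsf ds\|=O(n^{-1/2})$. On the other hand, $\mathsf d^2s=(\epsilon-T(U))s$ has norm at least $\gamma/2$. Using (\ref{susy}) once more,
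\[
\frac{\gamma^2}4\le\|\mathsf d^2s\|^2=\la\mathsf ds,\mathsf d(\epsilon-T(U))s\ra\le C\|\mathsf ds\|\bigl(\|\mathsf ds\|+n^{-1/2}\bigr)=O(1/n).
\]
This is impossible for large $n$. Thus $\cK^+$ has a gap at zero, and by (\ref{blocks}) so does $\cH_0$.

Next we compute the index. Let $\mathsf P$ be the negative spectral projection of $\cK$, which has finite rank, and put $\mathsf Q=1-\mathsf P$. We can write $\mathsf P$ as a resolvent integral over a contour of bounded length, at a fixed distance from the spectrum. Equation (\ref{susy}) then gives $[\mathsf d,\mathsf P]=O(n^{-1/2})$. For $s$ in the range of $\mathsf Q$,
\[
\|\mathsf ds\|^2=\la s,\cK s\ra-\la s,T(U)s\ra\ge\gamma\|s\|^2 .
\]
It follows that the self-adjoint operator $\mathsf{QdQ}$ is invertible on that range for large $n$. The family $\mathsf d$ differs from $\mathsf{PdP}\oplus\mathsf{QdQ}$ by a continuous family of finite rank operators. Its index bundle is therefore that of $\mathsf{PdP}$, namely the even part of the range of $\mathsf P$ minus the odd part. By (\ref{blocks}),
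\begin{equation}
\sum_q(-1)^q[\cN_q]=\cI(E),\qquad \cN_q=\cN(E\otimes\Lambda^q\cT,\,U+2\hat N).
\label{quantum}
\end{equation}

The oscillators obey a parallel identity, given by the Koszul complex. On $E\otimes\Lambda\cT\otimes\Sym\cT$ consider the frame-independent operator $\sum_j(a_j^\dagger\psi_j+a_j\psi_j^\dagger)$. It is odd, its square is the total occupation number, and it commutes with $U+2\sum_jb_j(a_j^\dagger a_j+\psi_j^\dagger\psi_j)$. It therefore pairs the even and odd states of negative energy, except for the vacuum. The vacuum is a copy of $E$, and it has negative energy since $U<0$. Writing $\cF_q=\cF(E\otimes\Lambda^q\cT,U+2\hat N)$, we find
\begin{equation}
\bigoplus_{q\ {\rm even}}\cF_q\ \cong\ E\oplus\bigoplus_{q\ {\rm odd}}\cF_q .
\label{koszul}
\end{equation}
Apply $\cI$ to (\ref{koszul}) and compare with (\ref{quantum}). The terms with $q\ge1$ agree by the induction hypothesis, so the terms with $q=0$ agree as well. This proves (\ref{claim}).

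The argument also respects real structures. Suppose that $\kappa^2=1$, that $W$ is real, and that $\Phi\circ\sigma=\Phi$. All the bundles which occur then carry antilinear lifts of $\sigma$ with square one, and they can be embedded in trivial bundles compatibly with these lifts \cite{At}. The projections, the maps $u$, the Dirac operators and the Koszul operator all commute with the lifts. Every isomorphism and homotopy used above is therefore real. We have established the main result:

\medskip\noindent
{\bf (II)} {\it Consider any compact family of backgrounds which are fat for $\lambda$, and let $\mu\notin\Sigma$. For all sufficiently large $n$, the spectrum of $H/n$ avoids a fixed neighborhood of $\mu$. The bundle $\cN$ of occupied states equals, in $K(B)$, the index bundle of the Dirac operator on $M$ acting on}
\[
\cV\bigl(\pi^*S\otimes K^{-1/2}\otimes\cF\bigr).
\]
{\it Here $\cF\subset\pi^*W\otimes\Sym\cT$ is spanned by the oscillator states whose energy (\ref{Sigma}) is below $\mu$. If $V_\lambda$ and $W$ are real and $\Phi\circ\sigma=\Phi$, the equality holds in $KO(B)$.}
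\medskip

The bundle $K^{-1/2}\otimes\Sym\cT$ is the metaplectic representation of the cyclotron oscillators. No half-form was put into the Hamiltonian (\ref{H}). It arose from the comparison of $H$ with $D^2$.

\section{The effective action}

The lowest level is filled and isolated when
\begin{equation}
\max_Z(\Phi+\tau)<\mu<\min_Z\bigl(\Phi+\tau+2\min_jb_j\bigr).
\label{LLL}
\end{equation}
For $\Phi=0$ this holds for a suitable $\mu$ whenever the $b_j$ are nearly constant. For any fat connection it can be arranged by taking $\Phi=-\tau$, which is the analog of a Pauli term with $g=2$.

Under (\ref{LLL}) we have $\cF=\pi^*W$, so the Dirac operator in (II) acts on (\ref{shift}) tensored with $W$. The families index theorem \cite{AS} gives
\begin{equation}
\ch\cN=\int_M\mathcal P,\qquad
\mathcal P=\hat A(R)\;e^{i\,da/2\pi}\;\Tr_{V_{n\lambda+\delta}}\bigl(e^{iF/2\pi}\bigr)\;\ch W ,
\label{density}
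\end{equation}
where $R$ is the curvature of the tangent bundle along $M$.

The determinant line of the Dirac family has the Bismut-Freed connection \cite{BF}. Its curvature is the two-form part of $\int_M\mathcal P$. Its holonomy is an adiabatic eta invariant, which gives the global definition of the Chern-Simons action for $\mathcal P$. By (II), $\det\cN$ is isomorphic to this line bundle, including any torsion, and two connections on one line bundle differ by a one-form. This gives the generalization of \cite{KN3}:

\medskip\noindent
{\bf (III)} {\it For large $n$, the filled lowest level has the effective action}
\begin{equation}
S_{\rm eff}=2\pi\int {\rm CS}_{2k+1}+\tilde S,\qquad d\,{\rm CS}_{2k+1}=[\mathcal P]_{2k+2},
\label{action}
\end{equation}
{\it where $\tilde S$ is the integral of a globally defined one-form on $B$. The topological terms are those of a Dirac fermion in the representation of highest weight $n\lambda+\delta$, coupled to the Abelian potential $a$. The weight $\delta$ and the potential $a$ are the two parts (\ref{split}) of the half-form connection.}
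\medskip

For $G=U(1)$ the orbit is a point. Then $\delta=0$ and $a=\frac12\Tr\omega=\frac k2\omega^0$, so the magnetic potential occurs only in the combination $A+\frac k2\omega^0$. The terms which survive when this combination vanishes come from $\hat A$, and they exist only for odd $k$. On $\mathbb{CP}^k$ the flux becomes $n+\frac12(k+1)$. This is the zero-point charge of \cite{KN3}, obtained here without passing through $\mathbb C^{k+1}$. The derivation includes even $k$, where only the product (\ref{spinc}) exists globally.

For a nonabelian example, take $G=Spin(2k)$ with $k\geq2$, let $A$ be the Levi-Civita connection, and let $\lambda$ be a half-spin weight. The orbit consists of the pure spinors $v$. On the unit sphere $F_{pq}=-\frac12c_pc_q$. In a frame with $c_{2j-1}c_{2j}v=iv$, the operator (\ref{cliff}) equals $-\frac i2\sum_jc_{2j-1}c_{2j}$. It is highest on $v$ and lowest on the charge conjugate of $v$, whose line is dual to $\mathbb Cv$. Hence $K^{-1/2}\cong L$ and $\delta=\lambda$, which accounts for the observation in \cite{Ha}. For a hyperbolic manifold the sign of $F$ is reversed and $\delta=-\lambda$. Fatness is an open condition and $\delta$ is integral, so these shifts persist for all nearby metrics and gauge fields.

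\section{The four-dimensional case}

Let $\dim M=4$, and let the particles have isospin $I$. We take $G=SU(2)$ with $n=2I$, or $G=SO(3)$ with $n=I$, and we label weights by isospin. The orbit is the unit sphere in ${\rm ad}\,P$, and $\Omega$ is linear in the point $\xi$ of this sphere. The fat connections are the definite connections of \cite{FP}.

Orient $M$ by $\Omega\wedge\Omega>0$. The self-dual part $\Omega^+$ is then nonzero, and it alone determines $J$. Thus $\xi\mapsto\Omega^+$ is a linear isomorphism ${\rm ad}\,P\to\Lambda^+$. By polar decomposition we may deform it to an isometry, which does not change the isomorphism classes of $\cT$ and $\bS$. This isometry or its negative preserves orientation, and so identifies the isospin $j$ bundle with $\Sym^{2j}S^+$.

A point of $Z$ is now a line $\mathbb Cv\subset S^+$. The vacuum line $K^{1/2}$ is either its orthogonal complement or the line itself. Put $\varepsilon=+1$ in the first case and $\varepsilon=-1$ in the second. Since $\cT$ is the odd part of $\bS$,
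\begin{equation}
K^{-1/2}\cong L_{\varepsilon/2},\qquad \cT\cong\pi^*S^-\otimes L_{\varepsilon/2}.
\label{four}
\end{equation}
The calculation at the end of section 5 shows that $\varepsilon=+1$ for the Zhang-Hu sphere and $\varepsilon=-1$ for hyperbolic manifolds. It also gives $\varepsilon=+1$ for $\overline{\mathbb{CP}}{}^2$, whose curvature on $\Lambda^+$ has the same form as that of the sphere.

Whenever the $m$-th Landau level is isolated, it corresponds to $\Sym^m\cT$. By (II) and (\ref{four}), it is the index bundle of the Dirac operator twisted by
\begin{equation}
\Sym^mS^-\otimes\Sym^{2I+\varepsilon(m+1)}S^+\otimes W .
\label{levels}
\end{equation}
The oscillator factor $m+\frac12$ thus appears as a shift of the isospin by $\varepsilon(\frac m2+\frac12)$, accompanied by an anti-self-dual spin $m/2$.

As a check, the index on $S^4$ with a twist of spins $(j_-,j_+)$ is $\frac23(2j_-+1)(2j_++1)[j_+(j_++1)-j_-(j_-+1)]$. For (\ref{levels}) with trivial $W$ this equals
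\[
\tfrac16(m+1)(2I+1)(2I+m+2)(2I+2m+3),
\]
which is the degeneracy of Yang's monopole harmonics \cite{Ya}.

For the lowest level, let $2l=2I+1+\varepsilon$ be the dimension of the shifted representation. In terms of the Pontryagin and Euler classes $p_1$ and ${\rm e}$ of the tangent bundle,
\[
\ch\Sym^{2l-1}S^+=2l+\frac{l(4l^2-1)}{12}\,(p_1+2{\rm e})+\cdots .
\]
Let $W$ be an electromagnetic line bundle with real potential $\mathcal A$. Equations (\ref{density}) and (\ref{action}) become
\begin{align}
{\rm rank}\,\cN&=\int_M\Bigl\{l\,c_1(W)^2+\frac l6\bigl[(2l^2-1)p_1+(4l^2-1){\rm e}\bigr]\Bigr\},\label{count}\\
S_{\rm eff}&=\frac{2l}{24\pi^2}\int\mathcal A\,d\mathcal A\,d\mathcal A+\frac l6\int\mathcal A\wedge\bigl[(2l^2-1)p_1+(4l^2-1){\rm e}\bigr]+\tilde S .\label{ZHaction}
\end{align}
The nonlinear Hall coefficient is therefore $2I+2$ or $2I$, according to the sign $\varepsilon$, although the particle has $2I+1$ isospin components.

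The local form (\ref{ZHaction}) has no purely gravitational term, in accordance with the discussion of $4+1$ dimensions in \cite{KN3}. It does not display the torsion part of the action, which we now compute. Take $I$ to be an integer, $W$ trivial, and $\Phi$ even in $\xi$. Then $H$ is real, and the Berry phase around a loop is exactly $\pm1$, according to whether the real bundle $\cN$ is orientable.

The identifications leading to (\ref{levels}) respect the real structures. The deformation of $\xi\mapsto\Omega^+$ is linear, and so commutes with $\sigma$. On $\bS={\rm Hom}(K^{1/2},S)$, complex conjugation is the map $f\mapsto\mathsf jf\mathsf j^{-1}$, with $\mathsf j$ the quaternionic structure of $S$. Indeed, both maps are antilinear, commute with the $c_p$, and fix the vacuum. By the real version of (II), the Berry sign is that of the real index bundle of the Dirac operator of isospin $j=l-\frac12$.

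For $B=S^1$, the total space $Y$ is the mapping torus of a diffeomorphism $\varphi$ of $M$. The bundle $S^+$ gives it a spin-$SU(2)$ structure, which we take to be antiperiodic around the circle. The Berry sign is then $(-1)^{\iota_j(Y)}$, where $\iota_j$ is the mod 2 index of the five-dimensional Dirac operator of isospin $j$ \cite{AS,Wi}.

We use the following known facts. The index $\iota_j$ is an invariant of spin-$SU(2)$ bordism, and the bordism group in dimension five is $\mathbb Z_2\oplus\mathbb Z_2$ \cite{WWW,Hu}. Wang, Wen and Witten \cite{WWW} evaluate $\iota_j$ on two manifolds:
\begin{itemize}
\item On $S^4\times S^1$, with a unit instanton and periodic fermions, $\iota_j=\frac23j(j+1)(2j+1)\equiv l$ modulo 2, and $\int w_2w_3=0$.
\item On the mapping torus of complex conjugation of $\mathbb{CP}^2$, with the structure they specify, $\iota_j\equiv\binom{l+1}3$ modulo 2, and $\int w_2w_3=1$.
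\end{itemize}
The pair $(\iota_{1/2},\int w_2w_3)$ takes the values $(1,0)$ and $(0,1)$ on these manifolds. They therefore generate the group, and for every $Y$,
\[
\iota_j=l\,\iota_{1/2}+\binom{l+1}{3}\int_Yw_2w_3\pmod 2 .
\]

In our case the isospin $\frac12$ operator is twisted by $S^+$, so it is the operator from $\Lambda^0\oplus\Lambda^+$ to $\Lambda^1$ of the self-duality complex. Its index bundle is $H^0+H^2_+-H^1$. Let $\eta_1$ be the sign of the determinant of $\varphi$ on $H^1(M,\mathbb R)$. Let $\eta_+$ be the sign with which $\varphi$ acts on the orientation of a maximal positive subspace of $H^2(M,\mathbb R)$. Then $(-1)^{\iota_{1/2}}=\eta_1\eta_+$, and we arrive at the following:

\medskip\noindent
{\bf (IV)} {\it Consider a loop of metrics and definite connections on a closed four-manifold, with $W$ trivial and $\Phi$ even in $\xi$, for which (\ref{LLL}) holds. For all sufficiently large integers $I$, the Berry phase of the filled lowest level is exactly}
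\begin{equation}
e^{iS_{\rm eff}}=(\eta_1\eta_+)^{\,l}\;(-1)^{\binom{l+1}3\int_Yw_2w_3},\qquad l=I+\tfrac12(1+\varepsilon).
\label{sign}
\end{equation}
{\it In particular, for $l\equiv2$ modulo $4$, the action is the purely gravitational term $\pi\int w_2w_3$.}
\medskip

This term does occur. On $\overline{\mathbb{CP}}{}^2$, with the loop closed by complex conjugation, we have $H^1=H^2_+=0$ and $\int w_2w_3=1$. The sign is then $-1$ precisely for $I\equiv1$ modulo $4$. The formula can be compared with the case $I=1$, where the lowest level is the adjoint representation of $SU(3)$. Conjugation fixes three generators and reverses five, so its determinant is indeed $-1$.

Our results concern noninteracting fermions on a closed manifold, with $n$ above a threshold which depends on the family. Apart from the real case, where (\ref{sign}) is the whole phase, we have not computed $\tilde S$ or shown that it is local. For a droplet, anomaly inflow suggests that the edge modes carry the anomaly of the shifted representation. For $l\equiv2$ modulo $4$, this would be the new $SU(2)$ anomaly of \cite{WWW}. It would be interesting to derive it from the edge dynamics.

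\end{document}
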